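# The Homotopy Classification of Elliptic Boundary Value Problems by a Single Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that elliptic boundary value problems of any order on a compact manifold $M$ are classified, up to stable homotopy, by the group $K(T^*(M\setminus\partial M))$. The proof needs no reduction to first-order systems. We border the symbol of the operator by the symbol of the boundary condition and split off one linear factor. The same construction applies to operators that violate the Atiyah–Bott condition.

**Keywords:** elliptic boundary value problem, homotopy classification, matrix polynomial, factorization, $K$-theory, index

**2020 AMS classification:** Primary 58J32, Secondary 58J20, 19K56, 47A68

## Introduction

This paper is concerned with the homotopy classification of boundary value problems satisfying the Shapiro–Lopatinskii condition. Atiyah and Bott [2] discovered that an elliptic boundary condition determines a stable deformation of the principal symbol to one that does not depend on the covariables near the boundary. Hörmander [7, §20.3] realized this deformation by boundary value problems. Building on his construction, Savin, Sternin, and Schulze [11, Theorem 5] obtained the classification theorem
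$$
\operatorname{Ell}^m(M)\simeq \operatorname{Ell}^0(M)\simeq K(T^*(M\setminus\partial M)),\qquad m\ge1,
$$
where $\operatorname{Ell}^m(M)$ consists of the stable homotopy classes of elliptic problems of order $m$. The approaches of Boutet de Monvel [5] and of Melo, Schick, and Schrohe [8] also lead to this $K$-group, but their homotopies run in a much larger algebra of operators.

The proof in [11] (see also [10, §4]) passes through operators of order one. An $m\times m$ block homotopy linearizes the problem. One must follow the bounded solutions and the boundary condition along it, and then deform the homotopy itself to prove injectivity. Next, the eigenvalues of the tangential symbol are moved to $\pm1$. Finally, the bundle of bounded solutions is rotated onto the bundle of boundary data.

We replace these reductions by one identity. Write the symbols of the operator and of the boundary condition as polynomials $p(z)$ and $b(z)$ in the Cayley transform $z$ of the conormal variable. The Shapiro–Lopatinskii condition gives
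$$
\begin{pmatrix}p(z)&0\\-b(z)&1\end{pmatrix}=h(z)\begin{pmatrix}1&-C\\0&z-T\end{pmatrix},
$$
where $h$ is invertible in the closed unit disk and the spectrum of $T$ lies in the open disk. The proof is a polynomial division and a count of zeros. Now replace $h(z),C,T$ by $h(rz),rC,rT$ and let $r$ decrease to zero. This takes a problem of any order directly to the model form.

The ingredients have classical sources. The Cayley variable and the model problems appear in [7, 11], and we extend homotopies from the boundary as in [11]. The pair $(C,T)$ is a spectral pair in the theory of matrix polynomials [6]. That theory was applied to the Shapiro–Lopatinskii condition and to homotopies of elliptic problems by Rowley [9] and by Wloka, Rowley, and Lawruk [13]. The relation between Dirichlet problems and factorization goes back to Lopatinskii, and dilation is the usual way to contract a Wiener–Hopf factor. Our contribution is to apply these ideas to the bordered matrix. It has a *linear* factor for every elliptic boundary condition, and the dilation preserves both the order and the ellipticity of the problem.

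Section 1 translates problems into polynomials. Section 2 proves the classification theorem. This proof uses only the existence of operators with a given symbol, ordinary differential equations with constant coefficients, and the difference construction in $K$-theory. We then deduce the index formula and the Atiyah–Bott obstruction. Section 3 recovers the reduction of general problems to spectral ones [11, Theorems 6 and 7]. The applications to parity conditions in [11, §4] are not revisited.

## 1. Classical problems and their symbols

### 1.1. Definitions

Let $M$ be a compact smooth manifold with boundary $X$. As is implicit in [11], we take $\dim M\ge2$. Fix a collar $X\times[0,1)$ with a product metric, normal coordinate $t$, and covariables $\xi=(\xi',\tau)$. Bundles over the collar are identified with pullbacks from $X$. Put $D_t=-i\partial/\partial t$.

We use the class of operators of [7, 11]. An operator $D$ of order $m$ acts between sections of bundles $E$ and $F$. For $0\le t\le t_0$ it has the form
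$$
D=\sum_{j=0}^m D_j(t)D_t^{m-j},
$$
where $D_j(t)$ is a pseudodifferential operator of order $j$ on $X$ and $D_0(t)$ is a bundle homomorphism. Elsewhere $D$ is pseudodifferential, and over the collar its principal symbol need only be continuous. The number $t_0\in(0,1/3]$ is arbitrary, but is uniform in each homotopy. Thus an operator of order zero is a bundle homomorphism near $X$.

A *classical problem* $\mathcal D=(D,B)$ consists of $D$ and a boundary operator
$$
Bu=\sum_{j=0}^{m-1}B_j\,(D_t^{m-1-j}u)|_X
$$
with values in sections of a bundle $G$ over $X$. After an invertible order reduction on $X$, we may assume that $\operatorname{ord}B_j=j$. For $m=0$ we take $G=0$.

Suppose that $\sigma(D)$ is invertible on $S^*M$. For $(x,\xi')\in S^*X$, let $L_+$ be the space of solutions of
$$
\sigma(D)(x,0,\xi',D_t)u=0
$$
that are bounded for $t\ge0$. We use the standard facts about such equations:

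- The elements of $L_+$ are finite sums of terms $t^je^{i\tau t}v$ with $\operatorname{Im}\tau>0$.
- The dimension of $L_+$ is the number of zeros of $\det\sigma(D)(x,0,\xi',\tau)$ in $\operatorname{Im}\tau>0$, counted with multiplicity.
- The space $L_+$ and the action of $D_t$ on it depend continuously on the coefficients.

In particular, these spaces form a bundle $L_+(D)$ over $S^*X$. The problem is *elliptic* if $\sigma(B):L_+(D)\to\pi^*G$ is an isomorphism, where $\pi:S^*X\to X$ is the projection.

### 1.2. Example: the model problems

Take a cutoff function $0\le\varphi(t)\le1$ equal to $1$ for $t\le1/3$ and to $0$ for $t\ge2/3$ and outside the collar. The functions
$$
\lambda_\pm=\varphi(t)(\pm\tau+i|\xi'|)+(1-\varphi(t))\,i|\xi|
$$
do not vanish on $S^*M$, and they coincide where $\varphi=0$.

Let $e$ be a projection in the bundle $E$ over the collar. The problem $\mathcal D_\pm$ consists of an operator with symbol $\lambda_+(1-e)+\lambda_-e$ and the boundary operator $u\mapsto eu|_X$, with $G=\operatorname{Im}e|_X$. It is elliptic, since $L_+$ consists of the functions $\exp(-t)v$ with $v\in\operatorname{Im}e$. For $e=0$ there is no boundary condition, and the operator is denoted by $D_+$.

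We call $\mathcal D_\pm D_+^{m-1}$ a *model problem* of order $m\ge1$. The models of order zero are the bundle isomorphisms.

**Definition 1.** Two elliptic problems of order $m$ are *stably homotopic* if they can be joined by a path of elliptic problems after a model problem is added to each. Problems that differ by isomorphisms of $E,F,G$ are identified. The set of classes, with the operation of direct sum, is denoted by $\operatorname{Ell}^m(M)$.

### 1.3. Normalized symbols

Put
$$
z=\lambda_-/\lambda_+,\qquad p=\sigma(D)/\lambda_+^m,\qquad b=\sigma(B)/\lambda_+^{m-1}.
$$
For $t\le1/3$ we have
$$
z=\frac{i|\xi'|-\tau}{i|\xi'|+\tau},\qquad \frac{\tau}{\lambda_+}=\frac{1-z}{2},\qquad \frac{i|\xi'|}{\lambda_+}=\frac{1+z}{2}.
$$
For $|\xi'|=1$, the mapping $\tau\mapsto z$ takes the upper half-plane onto the unit disk and $\infty$ to $-1$.

The polynomials $(1+z)^j(1-z)^{m-j}$ form a basis of the polynomials of degree at most $m$. So the form of the principal symbols prescribed in Section 1.1 amounts to the following conditions:

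- For $t\le t_0$, $p$ is a polynomial in $z$ of degree at most $m$ with coefficients on $S^*X\times[0,t_0]$, and $p(-1)$ does not depend on $\xi'$.
- $b$ is a polynomial in $z$ of degree at most $m-1$ with coefficients on $S^*X$.

By a *symbol of order $m$* we mean any pair $(p,b)$ satisfying these conditions, with $p$ continuous on $S^*M$ and with continuous coefficients.

Composition with $D_+$ on the right does not change $(p,b)$. It merely regards a symbol of order $m$ as a symbol of order $m+1$. The model problems of every order $m\ge1$ have the symbols
$$
(\mu_e,e),\qquad \mu_e=1-e+ze .
$$

Let us express ellipticity in these terms. Let $\mathcal Q$ be the space of finite sums of vector functions $t^je^{i\tau t}v$ with $\operatorname{Im}\tau>0$. It is a union of finite-dimensional $D_t$-invariant subspaces. On each of them $i+D_t$ is invertible, and
$$
Z=(i-D_t)(i+D_t)^{-1}
$$
has its spectrum in the open unit disk. At a point of $S^*X$ we have
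$$
\sigma(D)(D_t)=p(Z)(i+D_t)^m,\qquad \sigma(B)(D_t)=b(Z)(i+D_t)^{m-1}.
$$
Hence $L_+$ is the kernel of $p(Z)$ in $\mathcal Q$, and
$$
\dim L_+=\text{the number of zeros of }\det p(z)\text{ in }|z|<1. \tag{1}
$$
Since $i+D_t$ is an automorphism of $L_+$, the Shapiro–Lopatinskii condition takes the following form.

**Definition 2.** Let $E,F,G$ be finite-dimensional spaces. Polynomials $p(z):E\to F$ and $b(z):E\to G$ of degrees at most $m$ and $m-1$ form an *elliptic pair of order $m$* if $p(z)$ is invertible for $|z|=1$ and the mapping
$$
\beta:\ker p(Z)\to G,\qquad \beta u=(b(Z)u)(0),
$$
is bijective. A symbol $(p,b)$ is *elliptic* if $p$ is invertible on $S^*M$ and $(p|_{t=0},b)$ is an elliptic pair at each point of $S^*X$.

**Proposition 1.** *The passage from $(D,B)$ to $(p,b)$ is a bijection between homotopy classes of elliptic problems and of elliptic symbols of order $m$.*

*Proof.* Every symbol is a uniform limit of symbols of problems. Indeed, approximate the coefficients near $X$, and $p$ itself away from $X$, by smooth ones, keeping $p(-1)$ independent of $\xi'$. Then glue by a cutoff function of $t$ and choose operators with these principal symbols.

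Ellipticity is an open condition. Hence every elliptic symbol is joined by an elliptic segment to the symbol of a problem. Likewise, an elliptic path between the symbols of two problems can be replaced by an elliptic polygonal path whose vertices are symbols of problems. Linear interpolation of those problems covers this path. ∎

From now on we work with symbols.

## 2. The homotopy classification

### 2.1. Operators of order zero

An elliptic symbol of order zero does not depend on $\xi$ near $X$. It is therefore an isomorphism over the entire boundary $\partial B^*M=S^*M\cup B^*M|_X$ of the unit ball bundle, and defines an element of
$$
K(B^*M,\partial B^*M)=K(T^*(M\setminus\partial M)).
$$

**Theorem 1.** *The resulting mapping $\chi:\operatorname{Ell}^0(M)\to K(T^*(M\setminus\partial M))$ is an isomorphism.*

*Proof.* We use the difference construction [1, §2.6] and the retraction of $B^*M$ onto $M$. They identify $K(B^*M,\partial B^*M)$ with the homotopy classes of isomorphisms $\sigma$ over $\partial B^*M$ between bundles lifted from $M$, modulo the addition of bundle isomorphisms over $M$.

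Fix a cutoff function $0\le\psi(t)\le1$ equal to $1$ near $t=0$ and to $0$ for $t\ge1/3$. Extend $\sigma$ to $t<0$ by
$$
\sigma(x,t,\xi)=\sigma\bigl(x,0,\max(1+t,0)\,\xi\bigr).
$$
The homotopy $\sigma(x,t-2s\psi(t),\xi)$, $0\le s\le1$, deforms $\sigma$ into a symbol of order zero. It is continuous in $\sigma$, and it keeps symbols of order zero within that class. Thus the inclusion of these symbols among all isomorphisms is bijective on homotopy classes. It also respects direct sums and bundle isomorphisms. ∎

### 2.2. The factorization

**Lemma 1.** *For an elliptic pair $(p,b)$ of order $m\ge1$ there is a path of elliptic pairs of order $m$,*
$$
q_s(z):E\oplus G\to F\oplus G,\qquad c_s(z):E\oplus G\to G,\qquad 0\le s\le1,
$$
*such that $q_s(-1)=p(-1)\oplus1$ for all $s$ and*
$$
(q_0,c_0)=\bigl(p\oplus1,\ (b,0)\bigr),\qquad (q_1,c_1)=\bigl(p(-1)\oplus(-z),\ (0,1)\bigr).
$$
*The path depends continuously on $(p,b)$, does not depend on $m$, and is compatible with isomorphisms and direct sums. It is constant if $G=0$ and $p$ does not depend on $z$.*

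*Proof.* STEP 1. We make the boundary expression a new unknown. Consider the pairs
$$
\begin{pmatrix}p&0\\-sb&1\end{pmatrix},\qquad \bigl((1-s^2)b,\ s\bigr),\qquad 0\le s\le1. \tag{2}
$$
The kernel in $\mathcal Q$ consists of the vectors $(u,\,s\,b(Z)u)$ with $u\in\ker p(Z)$. The boundary value of such a vector is $(1-s^2)\beta u+s^2\beta u=\beta u$. So all these pairs are elliptic. At $s=1$ the boundary polynomial is $(0,1)$.

STEP 2. We factor the matrix obtained at $s=1$. Define $T:G\to G$ and $C:G\to E$ by
$$
T=\beta Z\beta^{-1},\qquad Cg=(\beta^{-1}g)(0).
$$
The spectrum of $T$ lies in the open unit disk, and $CT^jg=(Z^j\beta^{-1}g)(0)$. Write $p=\sum p_jz^j$ and $b=\sum b_jz^j$. The relations $p(Z)\beta^{-1}g=0$ and $(b(Z)\beta^{-1}g)(0)=g$ give
$$
\sum p_jCT^j=0,\qquad \sum b_jCT^j=1 .
$$
Consequently, the polynomials
$$
k(z)=\sum p_jC\,\frac{z^j-T^j}{z-T},\qquad l(z)=-\sum b_jC\,\frac{z^j-T^j}{z-T},
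$$
which have degree at most $m-1$, satisfy
$$
k(z)(z-T)=p(z)C,\qquad l(z)(z-T)=1-b(z)C.
$$
In matrix form,
$$
\begin{pmatrix}p(z)&0\\-b(z)&1\end{pmatrix}=h(z)\begin{pmatrix}1&-C\\0&z-T\end{pmatrix},
\qquad h=\begin{pmatrix}p&k\\-b&l\end{pmatrix}. \tag{3}
$$
Hence $\det p(z)=\det h(z)\det(z-T)$. By (1) and ellipticity, $\det p$ has exactly $\dim G$ zeros in the closed unit disk. So does $\det(z-T)$. Therefore **$h(z)$ is invertible for $|z|\le1$.**

STEP 3. Let $r$ decrease from $1$ to $0$ in the pairs
$$
h(rz)\begin{pmatrix}1&-rC\\0&z-rT\end{pmatrix},\qquad (0,1). \tag{4}
$$
The product has degree at most $m$, because the second block column of $h$ has degree at most $m-1$. Both factors are invertible for $|z|=1$.

The operator $h(rZ)$ is injective on $\mathcal Q$. Indeed, multiplication by the adjugate matrix turns it into $(\det h)(rZ)$, and this scalar polynomial in $Z$ has no zeros in the unit disk. So the kernel for (4) consists of the $(u,v)\in\mathcal Q$ with $u=rCv$ and $Zv=rTv$. The last equation is equivalent to
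$$
\frac{dv}{dt}=-(1+rT)^{-1}(1-rT)\,v .
$$
The matrix on the right has its spectrum in the open left half-plane, so every solution lies in $\mathcal Q$. Thus $(u,v)\mapsto v(0)$ maps the kernel bijectively onto $G$, and the pairs (4) are elliptic.

Now follow (2) by (4). This gives a path $(\tilde q_s,c_s)$, $0\le s\le1$, with $\tilde q_1=h(0)(1\oplus z)$. Put
$$
q_s(z)=(p(-1)\oplus1)\,\tilde q_s(-1)^{-1}\,\tilde q_s(z).
$$
The added factor is invertible and does not depend on $z$, so the kernels are unchanged. The values of $q_0$, $q_1$, and $q_s(-1)$ are as stated.

The operators $\beta,T,C$ depend continuously on $(p,b)$, and the formulas involve neither $m$ nor any choices. If $G=0$ and $p$ is constant, then $h=p$ and $q_s=p$. This proves the remaining assertions. ∎

**Example.** For the Dirichlet problem for the Laplacian, $p=-z$ and $b=(1+z)/2i$. Here $T=0$, $C=2i$, $k=-2i$, $l=-1$, and $\det h=-1$.

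### 2.3. Order reduction: from any order directly to order zero

**Theorem 2.** *For $m\ge1$, the mapping $\times D_+^m:\operatorname{Ell}^0(M)\to\operatorname{Ell}^m(M)$ is an isomorphism.*

*Proof.* On symbols, this mapping is $a\mapsto(a,0)$ with $G=0$. It is well defined and additive. We construct its inverse.

STEP 1. *The deformation.* Let $(p,b)$ be an elliptic symbol of order $m$. Embed $G$ in $X\times\mathbf C^N$, and let $e$ be the orthogonal projection onto $G$. Apply Lemma 1 to $(p|_{t=0},b)$ at each point of $S^*X$. Extend $q_s$ by the identity and $c_s$ by zero on $\ker e$, and keep the path constant for $s\ge1$. Since $q_s(-1)$ does not depend on $\xi'$, each $q_s$ is a continuous isomorphism over $S^*M|_X$.

For $t\ge0$, let $\hat p(t)$ be the restriction of $p\oplus1_{\mathbf C^N}$ to the level $t$ of the collar. For $t\le0$, put $\hat p(t)=q_{-t}$. With $\psi$ as in Theorem 1, the formula
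$$
\bigl(\hat p(t-2s\psi(t)),\ c_{2s}\bigr),\qquad 0\le s\le1, \tag{5}
$$
defines a homotopy of symbols of order $m$ that is constant outside $t\le1/3$. It is elliptic, because its boundary pair is $(q_{2s},c_{2s})$. It starts at the sum of $(p,b)$ and the model symbol $(1_{\mathbf C^N},0)$.

At $s=1$, the first component of (5) is equal near $X$ to
$$
q_1=p|_{t=0}(-1)\oplus(1-e-ze)=\bigl(p|_{t=0}(-1)\oplus(1-2e)\bigr)(1\oplus\mu_e). \tag{6}
$$
The first factor on the right does not depend on $\xi$. So (5) ends at a symbol
$$
(a\mu,\ c),\qquad \mu=1\oplus\mu_e,\quad c=(0,e),
$$
where $(\mu,c)$ is a model symbol and $a$ is an elliptic symbol of order zero. We set
$$
\varepsilon_m[p,b]=[a].
$$

STEP 2. *The mapping $\varepsilon_m$ is well defined.* By Lemma 1, a homotopy of $(p,b)$ or of the embedding of $G$ produces a homotopy of $a$. Increasing $N$ adds an identity summand to $a$. Any two embeddings $\iota,\iota'$ become homotopic in $\mathbf C^{N+N'}$ through $(\iota\cos\theta,\iota'\sin\theta)$. Thus $[a]$ depends only on the homotopy class of $(p,b)$. It is additive, again by Lemma 1.

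It remains to show that $[a]=0$ when $(p,b)$ is a model symbol. In that case the coefficients of $p|_{t=0}$ and $b$ do not depend on $\xi'$, and so neither do those of $q_s$. Over the collar, $a$ therefore depends on $\xi$ only through $\tau$ and $|\xi'|=\sqrt{1-\tau^2}$. Write it as $a(x,t,\tau)$ with $-1\le\tau\le1$. It is the identity for $t\ge2/3$ and outside the collar. Then $a(x,t,s\tau)$, $0\le s\le1$, joins $a$ to a bundle isomorphism through elliptic symbols of order zero.

STEP 3. *The two mappings are mutually inverse.* If $p$ has order zero and $G=0$, take $N=0$. The path of Lemma 1 is then constant, so (5) joins $p$ to $a$ through symbols of order zero. Hence $\varepsilon_m[p,0]=[p]$.

For a general symbol, Step 1 gives $[p,b]=[a\mu,c]$. Let $R_\theta$ be the rotation through the angle $\theta$ in the sum of two copies of $E\oplus\mathbf C^N$. The symbols
$$
\bigl((a\oplus1)R_\theta(\mu\oplus1)R_\theta^{-1},\ (c,0)R_\theta^{-1}\bigr),\qquad 0\le\theta\le\pi/2,
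$$
are elliptic, since near $X$ they differ from a model symbol only by bundle isomorphisms. They join $(a\mu,c)\oplus(1,0)$ to $(a,0)\oplus(\mu,c)$. The second summand at each end is a model symbol. Hence $[p,b]=[a,0]$. ∎

### 2.4. Main theorems

Theorems 1 and 2 together give the classification.

**Theorem 3** (homotopy classification). *For every $m\ge1$, $\operatorname{Ell}^m(M)$ is an abelian group, and*
$$
\operatorname{Ell}^m(M)\xrightarrow{\ \varepsilon_m\ }\operatorname{Ell}^0(M)\xrightarrow{\ \chi\ }K(T^*(M\setminus\partial M))
$$
*are group isomorphisms. The inverse of $\varepsilon_m$ is $\times D_+^m$.*

**Corollary 1** (index formula). *An elliptic problem $\mathcal D$ of order $m\ge1$ satisfies*
$$
\operatorname{ind}\mathcal D=\operatorname{ind}\varepsilon_m[\mathcal D]=\operatorname{ind}_t\chi\varepsilon_m[\mathcal D],
$$
*where $\operatorname{ind}_t$ is the Atiyah–Singer topological index.*

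*Proof.* Elliptic problems are Fredholm, their index is homotopy invariant, and $\mathcal D_\pm$ and $D_+$ have index zero [7, §§20.1, 20.3]. If $A$ represents $\varepsilon_m[\mathcal D]$, then Theorem 3 gives $\operatorname{ind}\mathcal D=\operatorname{ind}AD_+^m=\operatorname{ind}A$. Since $A$ is a bundle isomorphism near $X$, the Atiyah–Singer theorem with excision [4] gives $\operatorname{ind}A=\operatorname{ind}_t\chi[A]$. ∎

**Theorem 4** (the Atiyah–Bott obstruction). *For an elliptic operator $D$ of order $m\ge1$, the following statements are equivalent:*

1. *The sum of $D$ and the operator of some model problem admits an elliptic classical boundary condition.*
2. *$[L_+(D)]\in\pi^*K(X)$.*
3. *The restriction of $\sigma(D)$ to $S^*M|_X$ is stably homotopic to an isomorphism independent of $\xi$.*
4. *The restriction of $[\sigma(D)]$ to $K(T^*M|_X)=K^1(T^*X)$ is zero.*

*Proof.* The bundle $L_+$ of a model problem is lifted from $X$, so 1 implies 2. If 2 holds, then $L_+(D)\oplus\mathbf C^n\simeq\pi^*G$ for some $n$ and $G$. Add the model operator with $E=\mathbf C^n$ and $e=1$, and extend this isomorphism linearly to all Cauchy data. This gives 1. Statements 3 and 4 are equivalent by the difference construction.

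To compare 2 and 4, choose a projection $e$ in $\pi^*\mathbf C^N$ and an isomorphism $L_+(D)\to\operatorname{Im}e$. Extend the isomorphism to all Cauchy data. Lemma 1 is a pointwise statement, so it applies with $G=\operatorname{Im}e$. It shows that $p|_{t=0}$ is stably homotopic to $1-e-ze$. The scalar function $\lambda_+$ is linearly homotopic to $i$ through nonvanishing functions. So the class in 4 is that of
$$
i\lambda_+(1-e-ze)=i\tau+|\xi'|(2e-1). \tag{7}
$$
Up to sign, this symbol represents $\delta[\operatorname{Im}e]$, where $\delta:K(S^*X)\to K^1(T^*X)$ is the coboundary mapping of the pair $(B^*X,S^*X)$; see [3, §3]. By exactness, $\ker\delta=\pi^*K(X)$. ∎

## 3. Problems for general elliptic operators

### 3.1. Problems in subspaces

When the obstruction of Theorem 4 does not vanish, one uses the problems $(D,B,P)$ of Schulze, Sternin, and Shatalov [12]. Here $P$ is a zero-order pseudodifferential projection on $X$, and $B$ takes values in $\operatorname{Im}P$. The problem is *elliptic* if $D$ is elliptic and $\sigma(B):L_+(D)\to\operatorname{Im}\sigma(P)$ is an isomorphism. Extending $P$ by zero to a larger bundle does not change the problem, so we may assume that $P$ acts in $\mathbf C^N$.

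A first-order problem is *spectral* if $D=\gamma(\partial/\partial t+A)$ near $X$, where $\gamma$ is a bundle isomorphism, $P$ is the spectral projection of $A$ for the half-plane $\operatorname{Re}\lambda\ge0$, and $Bu=Pu|_X$.

As in [11], homotopies are continuous families of elliptic triples $(D,B,P)$, and stabilization uses the models of Section 1.2. The stable homotopy classes of order $m$ form $\operatorname{Ell}^m(M,\partial M)$.

### 3.2. Reduction to spectral problems

**Theorem 5.** *For $m\ge1$, the mapping*
$$
\times D_+^{m-1}:\operatorname{Ell}^1(M,\partial M)\to\operatorname{Ell}^m(M,\partial M)
$$
*is an isomorphism. Every class in $\operatorname{Ell}^1(M,\partial M)$ contains a spectral problem.*

*Proof.* The proof of Proposition 1, with each boundary operator multiplied on the left by $P$, allows us to work with triples $(p,b,P)$. Put $e=\sigma(P)$. Apply Lemma 1 with $G=\operatorname{Im}e$, and perform the homotopy (5) with $P$ fixed. Near $X$, its endpoint is
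$$
\bigl(p|_{t=0}(-1)\oplus(1-e-ze),\ (0,e),\ P\bigr),
$$
so the endpoint is a triple of order one. This proves surjectivity.

The class of the endpoint in $\operatorname{Ell}^1(M,\partial M)$ is an additive homotopy invariant of $(p,b,P)$, as in Step 2 of Theorem 2. If $(p,b,P)$ already has order one, so does the whole homotopy, because the path of Lemma 1 does not depend on $m$. In that case the invariant equals $[p,b,P]$. In particular, it vanishes on models. It therefore defines a left inverse of $\times D_+^{m-1}$.

It remains to realize the endpoint by a spectral problem. Put $P'=0\oplus P$. Choose a self-adjoint operator $\Lambda$ on $X$ with principal symbol $|\xi'|$, and set
$$
\Lambda'=P'\Lambda P'+(1-P')\Lambda(1-P'),\qquad A=(2P'-1)(\Lambda'+\kappa).
$$
The operator $\Lambda'$ commutes with $P'$ and differs from $\Lambda$ by a bounded operator. For a large constant $\kappa$, the spectrum of $\Lambda'+\kappa$ thus lies in $\operatorname{Re}\lambda>0$, and $P'$ is the required spectral projection of $A$. By (7), the endpoint is the symbol of a problem whose operator near $X$ is $\gamma(\partial/\partial t+A)$ and whose boundary operator is $u\mapsto P'u|_X$. ∎
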